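\documentclass[a4paper,12pt]{amsart}
\usepackage{amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{Thm}{Theorem}
\renewcommand{\theThm}{\Alph{Thm}}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IB}{\mathbb{B}_\sigma}
\newcommand{\cIB}{\overline{\mathbb{B}}_\sigma}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ci}{$(\mathfrak{i})$}
\newcommand{\cii}{$(\mathfrak{ii})$}
\newcommand{\ciii}{$(\mathfrak{iii})$}
\newcommand{\imp}{\,$\Longrightarrow$\,}

\begin{document}

\title[Inner uniformity through Gromov hyperbolicity]{A short proof of the characterizations of inner uniformity through Gromov hyperbolicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Inner uniformity, Gromov hyperbolicity, Gromov boundary, quasisymmetry, linear local connectedness, ball separation.}

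\begin{abstract}
In this paper, we give a short proof of a theorem of Huang, Rasila, Wang, and Zhou. It states that a bounded domain in $\IR^n$ is inner uniform if and only if it is Gromov hyperbolic with a natural quasisymmetric correspondence between its Gromov boundary and its inner boundary, and also if and only if it is Gromov hyperbolic and linearly locally connected in the inner metric. We obtain linear local connectedness directly from the boundary correspondence, by applying the quasisymmetry inequality once, to three points attached to a ball that separates the domain.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-1}

Gromov hyperbolicity \cite{Gr} expresses negative curvature at large scales by an inequality among the distances of four points. It enters geometric function theory through the quasihyperbolic metric, and there it is closely tied to the uniform domains of Martio and Sarvas \cite{MS}. Bonk, Heinonen, and Koskela made this connection precise as follows.

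\begin{Thm}[{\cite[Theorem 1.11]{BHK}}]\label{Thm-A}
Among the bounded domains in $\IR^n$, the uniform ones are exactly the Gromov hyperbolic domains whose Euclidean boundary is naturally quasisymmetrically equivalent to the Gromov boundary.
\end{Thm}

Versions of Theorem \ref{Thm-A} were later proved by V\"ais\"al\"a \cite{V3} in Banach spaces, and by Herron, Shanmugalingam, and Xie \cite{HSX} in annularly quasiconvex metric spaces. The terms used in this section are defined in Section \ref{sec-2}.

Measuring distances along curves in the domain leads to the larger class of inner uniform domains \cite{V1}, which contains, for instance, the slit disk. Bonk, Heinonen, and Koskela asked whether Theorem \ref{Thm-A} has a counterpart for this class. They also asked whether their deduction of linear local connectedness from the boundary correspondence \cite[Proposition 7.13]{BHK} remains valid for the inner metric. Huang, Rasila, Wang, and Zhou settled these questions with the following theorem. Our aim is to give a short proof of it.

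\begin{thm}[{\cite[Theorem 1.1]{HRWZ}}]\label{main}
For a bounded domain $G\subset\IR^n$, $n\geq 2$, the following are equivalent:
\begin{enumerate}
\item[\ci] $G$ is inner uniform;
\item[\cii] $G$ is Gromov hyperbolic, and its Gromov boundary is naturally quasisymmetrically equivalent to its inner boundary;
\item[\ciii] $G$ is Gromov hyperbolic, and it is linearly locally connected in the inner metric $\sigma$.
\end{enumerate}
\end{thm}

Let $\IB(z,r)$ and $\cIB(z,r)$ be the sets of $y\in G$ with $\sigma(z,y)<r$ and $\sigma(z,y)\leq r$, respectively. We call $G$ {\it $\lambda$-linearly locally connected}, or $\lambda$-{\it LLC}, in the inner metric, where $\lambda\geq1$, if for all $z\in G$ and $R>0$,
\begin{enumerate}
\item[$LLC_1$:] any two points of $\IB(z,R)$ are joined by a rectifiable curve in $\IB(z,\lambda R)$;
\item[$LLC_2$:] any two points of $G\setminus\cIB(z,R)$ are joined by a rectifiable curve in $G\setminus\cIB(z,R/\lambda)$.
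\end{enumerate}

The difficulty in Theorem \ref{main} is to pass from \cii, where quasisymmetry is assumed only on the boundary, to the interior of $G$. In \cite{HRWZ}, the only earlier proof known to us, $G$ is first mapped onto a uniform space by the uniformization of \cite{BHK}. Two diameter estimates are then needed for the preimages of geodesics. One is taken from a companion paper, and the other is proved by a long case analysis. A theorem on cigars converts diameters into lengths, which gives \ci, and \ciii\ is deduced from \ci. More recently, Zhou \cite{Z} characterized uniform metric spaces by a stronger, relative form of quasisymmetry that also involves interior points. He showed by an example that the boundary condition alone does not suffice in general metric spaces.

We prove the cycle \ci\imp\cii\imp\ciii\imp\ci, which is the order followed in \cite{BHK} for the Euclidean metric. The first implication is essentially contained in \cite{BHK}, and for the last one we use the brief argument of \cite[Section 7]{HRWZ}. Our contribution is a direct proof of \cii\imp\ciii, and its outline is as follows.

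Suppose that a ball $\IB(z,r)$ reaches the boundary and cuts off a distant point $x$ from the base point $w$. The part that is cut off has a boundary point $a$ at distance comparable to $r$ from $z$, and a boundary point $b$ at distance comparable to $\sigma(z,x)$. Let $c$ be a boundary point nearest to $z$. Seen from $w$, both $a$ and $b$ lie behind the ball, and so $a$ is visually at least as close to $b$ as to $c$. Quasisymmetry then bounds $\sigma(a,b)$ by a multiple of $\sigma(a,c)$. Thus $\sigma(z,x)$ is at most a multiple of $r$, which yields $LLC_2$.

This argument takes place in $G$ itself. It needs no uniformization, rough starlikeness, quasigeodesics or cigars. The one substantial result it quotes is Theorem \ref{Thm-B} below, which is also a tool in \cite{HRWZ}. That theorem holds in every Gromov hyperbolic domain and does not involve the boundary correspondence.

Section \ref{sec-2} collects definitions and known results, and Section \ref{sec-3} treats \ci\imp\cii. The argument just outlined is carried out in Sections \ref{sec-4} and \ref{sec-5}, and the cycle is closed in Section \ref{sec-6}.

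\section{Preliminaries}\label{sec-2}

Throughout, $G$ is a bounded domain in $\IR^n$ with $n\geq2$, and $d(x)=\dist(x,\partial G)$. We fix a base point $w\in G$ with
\begin{equation}\label{base}
d(w)=\max\{d(x):\,x\in G\}.
\end{equation}
All curves are rectifiable, and $\ell$ denotes Euclidean length. A set $E\subset G$ {\it separates $x$ from $y$} if every curve in $G$ from $x$ to $y$ meets $E$. In particular, this is the case when $E$ contains $x$ or $y$.

\subsection{The inner metric and inner uniform domains}
The {\it inner distance} $\sigma(x,y)$ is the infimum of the lengths of the curves joining $x$ and $y$ in $G$. Thus
$$|d(x)-d(y)|\leq|x-y|\leq\sigma(x,y).$$
The {\it inner boundary} $\partial_\sigma G$ is the complement of $G$ in the completion of $(G,\sigma)$. A half-open curve of finite length in $G$ that tends to a point of $\partial G$ converges in this completion to a point of $\partial_\sigma G$. Taking the segment from $z\in G$ to a nearest point of $\partial G$, we see that the $\sigma$-distance from $z$ to $\partial_\sigma G$ equals $d(z)$ and is attained.

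A curve $\gamma$ from $x$ to $y$ in $G$ is {\it inner $A$-uniform} if
$$\ell(\gamma)\leq A\sigma(x,y)\quad\text{and}\quad\min\{\ell(\gamma[x,z]),\ell(\gamma[z,y])\}\leq A\,d(z)\ \text{ for all }z\in\gamma.$$
The domain $G$ is {\it inner $A$-uniform} if any two of its points are joined by such a curve. Since $\sigma$-length agrees with Euclidean length, this says that $(G,\sigma)$ is a uniform space in the sense of \cite{BHK}.

\subsection{Quasihyperbolic metric and Gromov hyperbolic domains}
The {\it quasihyperbolic metric} of $G$, which is also that of $(G,\sigma)$, is
$$k(x,y)=\inf_\gamma\int_\gamma\frac{|dz|}{d(z)},$$
where $\gamma$ runs over the curves from $x$ to $y$ in $G$. The space $(G,k)$ is geodesic \cite[Lemma 1]{GO}, and $[x,y]$ always denotes a quasihyperbolic geodesic. At arclength $t$ along a curve starting from $x$ we have $d\leq d(x)+t$. Integration gives $k(x,y)\geq\log(1+\sigma(x,y)/d(x))$, that is,
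\begin{equation}\label{growth}
\sigma(x,y)\leq\big(e^{k(x,y)}-1\big)d(x).
\end{equation}

The {\it Gromov product} is $(x|y)_p=\frac12\big(k(p,x)+k(p,y)-k(x,y)\big)$. It is nonnegative, and
\begin{equation}\label{sum}
(x|y)_p+(p|y)_x=k(p,x).
\end{equation}
The domain $G$ is {\it Gromov $\delta$-hyperbolic} if for all $x,y,z,p\in G$,
\begin{equation}\label{hyp}
(x|y)_p\geq\min\{(x|z)_p,(z|y)_p\}-\delta.
\end{equation}
We use this inequality through the standard tripod lemma (cf. \cite[Section 2]{V2}).

\begin{lem}\label{tripod}
Suppose that $G$ is Gromov $\delta$-hyperbolic, $m\in[p,x]$ and $k(p,m)\leq(x|y)_p$. Then $[p,y]$ contains a point $m'$ with $k(m,m')\leq4\delta$.
\end{lem}

\begin{proof}
Put $t=k(p,m)$. As $t\leq(x|y)_p\leq k(p,y)$, there is $m'\in[p,y]$ with $k(p,m')=t$. Since $(m|x)_p=(y|m')_p=t$, two applications of \eqref{hyp} give $t-\frac12k(m,m')=(m|m')_p\geq t-2\delta$.
\end{proof}

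\subsection{The Gehring-Hayman and ball-separation conditions}
The next result goes back to \cite[Chapter 7]{BHK}. It is one direction of the characterization of Gromov hyperbolicity by Balogh and Buckley; see also \cite[Theorem 1.1]{KLM}.

\begin{Thm}[{\cite[Theorem 0.1]{BB}}]\label{Thm-B}
If $G$ is Gromov $\delta$-hyperbolic, then there is $C=C(\delta,n)\geq1$ such that every quasihyperbolic geodesic $[x,y]$ has the following properties:
\begin{enumerate}
\item[(GH)] $\ell([x,y])\leq C\sigma(x,y)$;
\item[(BS)] for each $v\in[x,y]$, the ball $\IB(v,Cd(v))$ separates $x$ from $y$.
\end{enumerate}
\end{Thm}

\subsection{Visual metrics and natural mappings}
Let $G$ be Gromov $\delta$-hyperbolic. A sequence $\{x_i\}$ in $G$ is a {\it Gromov sequence} if $(x_i|x_j)_w\to\infty$ as $i,j\to\infty$. Two such sequences $\{x_i\}$, $\{y_i\}$ are equivalent if $(x_i|y_i)_w\to\infty$, and the equivalence classes form the {\it Gromov boundary} $\partial^*G$. For $\xi,\zeta\in\partial^*G$, put
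\begin{equation}\label{bdry}
(\xi|\zeta)_w=\inf\Big\{\liminf_{i\to\infty}(x_i|y_i)_w:\ \{x_i\}\in\xi,\ \{y_i\}\in\zeta\Big\}.
\end{equation}
For every sufficiently small $\tau>0$ there is a {\it visual metric} $\rho$ on $\partial^*G$ with
\begin{equation}\label{visual}
\rho(\xi,\zeta)\leq e^{-\tau(\xi|\zeta)_w}\leq2\rho(\xi,\zeta);
\end{equation}
see \cite[Proposition 5.16]{V2}.

A mapping $\varphi:\partial^*G\to\partial_\sigma G$ is {\it natural} if it extends the identity of $G$ continuously, that is, if $\sigma(x_i,\varphi(\xi))\to0$ whenever $\{x_i\}\in\xi$. The boundary condition in \cii\ means that there is a natural bijection $\varphi$ which is {\it $\eta$-quasisymmetric} for some homeomorphism $\eta$ of $[0,\infty)$:
\begin{equation}\label{qs}
\rho(\xi,\zeta)\leq t\rho(\xi,\omega)\quad\text{implies}\quad\sigma(\varphi(\xi),\varphi(\zeta))\leq\eta(t)\,\sigma(\varphi(\xi),\varphi(\omega)).
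\end{equation}
Changing $w$ or $\tau$ replaces $\rho$ by a metric comparable to a power of $\rho$, and this only changes $\eta$. So the choice \eqref{base}, which is also made in \cite{HRWZ}, is no restriction.

The following facts are needed only for \ci\imp\cii.

\begin{Thm}[{\cite[Theorems 2.10 and 3.6, Proposition 3.12]{BHK}}]\label{Thm-C}
Let $X$ be a bounded uniform space with metric boundary $\partial X$.
\begin{enumerate}
\item The quasihyperbolic metric of $X$ is Gromov hyperbolic, and its geodesics are $A'$-uniform curves for some constant $A'$.
\item Each $\xi\in\partial^*X$ is represented by a quasihyperbolic geodesic ray, and this ray ends at a point $\varphi(\xi)\in\partial X$ depending only on $\xi$. The mapping $\varphi:\partial^*X\to\partial X$ is a bijection, quasisymmetric with respect to any visual metric.
\end{enumerate}
\end{Thm}

\section{Proof of the implication \ci\imp\cii\ in Theorem \ref{main}}\label{sec-3}

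Let $G$ be inner $A$-uniform. The midpoint of an inner $A$-uniform curve from $x$ to $y$ shows that $\sigma(x,y)\leq2A\,d(w)$. Hence $(G,\sigma)$ is a bounded uniform space. By Theorem \ref{Thm-C}, $G$ is Gromov hyperbolic and we have a quasisymmetric bijection $\varphi:\partial^*G\to\partial_\sigma G$.

It remains to check that $\varphi$ is natural in the above sense. Let $\{x_i\}\in\xi$, and choose $\{y_i\}\in\xi$ on a ray representing $\xi$, so that $\sigma(y_i,\varphi(\xi))\to0$. Let $m_i$ bisect the Euclidean length of $[x_i,y_i]$. The triangle inequality gives $k(w,m_i)\geq(x_i|y_i)_w\to\infty$. So $m_i$ leaves every compact subset of $G$, and $d(m_i)\to0$ because $G$ is bounded. By Theorem \ref{Thm-C}(1), $\sigma(x_i,y_i)\leq2A'd(m_i)\to0$. Therefore $\sigma(x_i,\varphi(\xi))\to0$. \qed

\section{Auxiliary lemmas}\label{sec-4}

This section contains two lemmas about a ball that separates a point from $w$. Neither of them assumes a boundary correspondence.

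\subsection{A comparison of Gromov products}
The first lemma says that, seen from $w$, two points joined far behind the ball are closer to each other than to any point of the ball. With $C$ from Theorem \ref{Thm-B}, put
$$K=8C^2e^{8\delta}.$$

\begin{lem}\label{compare}
Suppose that $G$ is Gromov $\delta$-hyperbolic, $z\in G$ and $r>d(z)$. Let $a,b\in G$ and $c\in\IB(z,r)$. If $\IB(z,r)$ separates $a$ from $w$, and $\IB(z,Kr)$ does not separate $a$ from $b$, then
$$(a|c)_w<(a|b)_w.$$
\end{lem}

\begin{proof}
Assume that $(a|c)_w\geq(a|b)_w$. A geodesic $[w,a]$ contains a point $p\in\IB(z,r)$. Let $m$ be the point of its subarc $[p,a]$ with $k(p,m)=(a|c)_p$. Since $k(w,a)=k(w,p)+k(p,a)$ and $k(w,c)\leq k(w,p)+k(p,c)$, we have
$$k(w,m)=k(w,p)+(a|c)_p\geq(a|c)_w\geq(a|b)_w.$$
By \eqref{sum}, this gives $k(a,m)\leq(w|b)_a$. So Lemma \ref{tripod} applies to $m$ both from the vertex $p$ and from the vertex $a$. It provides points $u\in[p,c]$ and $v\in[a,b]$ within quasihyperbolic distance $4\delta$ of $m$, and thus $k(u,v)\leq8\delta$.

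By (GH), $\sigma(p,u)\leq C\sigma(p,c)<2Cr$. Hence $\sigma(z,u)<3Cr$ and $d(u)<4Cr$. Now \eqref{growth} yields
$$\sigma(z,v)<3Cr+4C(e^{8\delta}-1)r\leq(4Ce^{8\delta}-1)r,$$
and so $d(v)<4Ce^{8\delta}r$. It follows that $\IB(v,Cd(v))\subset\IB(z,Kr)$. By (BS), the smaller ball separates $a$ from $b$. Then so does the larger one, contrary to the hypothesis.
\end{proof}

\subsection{Boundary points behind a separating ball}
The second lemma finds boundary points at every scale in the part of $G$ that is cut off. Its two cases are in the spirit of the distinction between arc points and annulus points in \cite[Chapter 7]{BHK}.

\begin{lem}\label{points}
Suppose that $z\in G$, $r>d(z)$, and $\IB(z,r)$ separates a point $x\in G$ from $w$. Let $4r\leq s\leq\sigma(z,x)$. Then there is $a\in\partial_\sigma G$ such that
\begin{enumerate}
\item $s/4\leq\sigma(z,a)\leq3s$;
\item every $a'\in G$ with $\sigma(a,a')<s/8$ can be joined to $x$ in $G\setminus\IB(z,s/8)$.
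\end{enumerate}
\end{lem}

\begin{proof}
Follow a curve in $G$ from $x$ to $z$ up to its first point $p$ with $\sigma(z,p)=s$. This gives a curve $\alpha$ from $x$ to $p$ in $G\setminus\IB(z,s)$. We claim that there is a half-open curve $\beta$ in $G\setminus\IB(z,s/4)$, of length at most $2s$, which starts from $p$ and tends to a point of $\partial G$.

If $d(p)\leq s/2$, the segment from $p$ to a nearest point of $\partial G$ is such a curve.

If $d(p)>s/2$, then also $d(w)>s/2$ by \eqref{base}. Let $D$ be the open Euclidean ball with center $z$ and radius $s/4$, so that $\IB(z,r)\subset\IB(z,s/4)\subset D$. Since $d(z)<s/4$, both $p$ and $w$ lie outside $\overline D$. Follow a curve in $G$ from $w$ to $z$ up to its first point $q$ on $\partial D$, and call this part $\alpha'$. Let $\gamma$ be the curve in $\IR^n\setminus D$ which runs radially from $p$ to $\partial D$, and then along a shortest arc of the sphere $\partial D$ to $q$; here we use $n\geq2$. As $|p-z|\leq s$, we have
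$$\ell(\gamma)\leq\frac{3s}{4}+\frac{\pi s}{4}<2s.$$
The curve $\alpha\cup\gamma\cup\alpha'$ joins $x$ to $w$ and misses $\IB(z,r)$, so it cannot lie in $G$. Hence $\gamma$ meets $\partial G$, and we take for $\beta$ the part of $\gamma$ before it first does so. This proves the claim.

Let $a\in\partial_\sigma G$ be the limit of $\beta$. Then (1) holds, because $s/4\leq\sigma(z,y)\leq3s$ for all $y\in\beta$. If $a'\in G$ and $\sigma(a,a')<s/8$, then $a'$ is joined to some point of $\beta$ by a curve in $G$ of length less than $s/8$. This curve misses $\IB(z,s/8)$, and continuing it back along $\beta$ and $\alpha$ proves (2).
\end{proof}

\section{Separating balls under the condition \cii}\label{sec-5}

We now combine the two lemmas. This is the only place where \eqref{qs} is used.

\begin{thm}\label{key}
Suppose that $G$ satisfies \cii\ with the data $\delta$ and $\eta$, and put $M=100K(1+\eta(2))$. If $x,z\in G$, $r>d(z)$, and $\IB(z,r)$ separates $x$ from $w$, then
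$$\sigma(z,x)\leq Mr.$$
\end{thm}

\begin{proof}
We may assume that $\sigma(z,x)\geq8Kr$. Let $a,b\in\partial_\sigma G$ be the points given by Lemma \ref{points} for $s=8Kr$ and $s=\sigma(z,x)$, respectively, and let $c\in\partial_\sigma G$ satisfy $\sigma(z,c)=d(z)$. Then
\begin{equation}\label{abc}
\sigma(z,a)\leq24Kr,\qquad\sigma(z,b)\geq\tfrac14\sigma(z,x),\qquad\sigma(z,c)<r.
\end{equation}

Identify $\partial^*G$ with $\partial_\sigma G$ by means of $\varphi$, and take any Gromov sequences $\{a_i\}\in a$, $\{b_i\}\in b$ and $\{c_i\}\in c$. Since $\varphi$ is natural, they converge to $a$, $b$ and $c$ in the metric $\sigma$. Hence, for all large $i$, we have $c_i\in\IB(z,r)$, and by Lemma \ref{points}(2) both $a_i$ and $b_i$ can be joined to $x$ in $G\setminus\IB(z,Kr)$. In particular, $\IB(z,Kr)$ does not separate $a_i$ from $b_i$. Moreover, $\IB(z,r)$ separates $a_i$ from $w$, since otherwise it would not separate $x$ from $w$. So Lemma \ref{compare} gives $(a_i|c_i)_w<(a_i|b_i)_w$ for all large $i$, and by \eqref{bdry},
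$$(a|c)_w\leq\liminf_{i\to\infty}(a_i|b_i)_w.$$
Taking the infimum over $\{a_i\}$ and $\{b_i\}$, we get $(a|c)_w\leq(a|b)_w$. Thus $\rho(a,b)\leq2\rho(a,c)$ by \eqref{visual}. Now \eqref{qs} and \eqref{abc} give
$$\sigma(a,b)\leq\eta(2)\sigma(a,c)\leq25K\eta(2)r,$$
and therefore
$$\sigma(z,x)\leq4\sigma(z,b)\leq4\big(\sigma(z,a)+\sigma(a,b)\big)\leq Mr,$$
as asserted.
\end{proof}

\section{Proofs of the implications \cii\imp\ciii\imp\ci\ in Theorem \ref{main}}\label{sec-6}

\subsection{Proof of the implication \cii\imp\ciii}
We show that $G$ is $2M$-{\it LLC}, with $M$ from Theorem \ref{key}. Each point of $\IB(z,R)$ is joined to $z$ by a curve in $G$ of length less than $R$, and such a curve stays in $\IB(z,R)$. This gives $LLC_1$.

For $LLC_2$, let $x,y\in G\setminus\cIB(z,R)$ and put $r=R/(2M)$. We have to join $x$ and $y$ in $G\setminus\cIB(z,r)$.

If $r<d(z)$, then $\cIB(z,r)$ is a closed Euclidean ball contained in $G$. Since $n\geq2$, a curve from $x$ to $y$ in $G$ can be diverted around this ball along a slightly larger concentric sphere.

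If $r\geq d(z)$, we apply Theorem \ref{key} with the radius $2r>d(z)$. As $\sigma(z,x)$ and $\sigma(z,y)$ both exceed $R=2Mr$, the ball $\IB(z,2r)$ separates neither $x$ nor $y$ from $w$. Hence $x$ and $y$ can be joined through $w$ in $G\setminus\IB(z,2r)\subset G\setminus\cIB(z,r)$. \qed

\subsection{Proof of the implication \ciii\imp\ci}
Here we follow \cite[Section 7]{HRWZ}; see also \cite{ZLR}. Let $G$ be Gromov $\delta$-hyperbolic and $\lambda$-{\it LLC}. Let $x,y\in G$, $\gamma=[x,y]$ and $z\in\gamma$. If both $x$ and $y$ were outside $\cIB(z,\lambda Cd(z))$, then $LLC_2$ would give a curve joining them in $G\setminus\cIB(z,Cd(z))$, which (BS) forbids. So $\min\{\sigma(x,z),\sigma(z,y)\}\leq\lambda Cd(z)$. Applying (GH) to $\gamma$ and to its two subarcs, we obtain
$$\ell(\gamma)\leq C\sigma(x,y)\quad\text{and}\quad\min\{\ell(\gamma[x,z]),\ell(\gamma[z,y])\}\leq\lambda C^2d(z).$$
Thus $G$ is inner $\lambda C^2$-uniform, and Theorem \ref{main} is proved. \qed

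\begin{rem}
The proof uses a single value of the control function $\eta$. With the base point chosen as in \eqref{base}, it shows that a domain satisfying \cii\ is inner $A$-uniform with
$$A=2MC^2=1600\,C^4e^{8\delta}\big(1+\eta(2)\big).$$
\end{rem}

\end{document}
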